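# Realisations of finite groups of Lie type over rings of cyclotomic integers

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $S$ be a finite group of exponent $n$, and $\zeta_n$ a primitive $n$-th root of unity.

Every complex representation of $S$ can be written over $\mathbb Q(\zeta_n)$. An old conjecture, with roots in work of Burnside and Schur, asserts that it can be written over $\mathbb Z[\zeta_n]$. It has been reduced to quasisimple groups, and those of Lie type are the outstanding case.

An irreducible representation of a group of Lie type is *generic* if it occurs in a Gelfand–Graev representation.

We prove the conjecture for all generic representations in odd characteristic, except for the Ree groups and the types $A_m$ and $E_8$.

We also prove that all representations can be written over $\mathbb Z[\zeta_n,1/n]$, in any characteristic, except possibly for ${}^2F_4(q)$, $E_7(q)$, $E_8(q)$, $\mathrm{Sp}_{2m}(2)$ and finitely many further groups. The full conjecture remains open.

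## 1 Introduction

A basic problem about a representation of a finite group is to find a small ring containing its matrix entries. We call a representation *realisable* over a ring $A\subset\mathbb C$ if it is equivalent to one by matrices over $A$.

By Brauer's theorem, the representations of a group of exponent $n$ are realisable over $\mathbb Q(\zeta_n)$. The question of integral entries goes back to Burnside and Schur [26], and is now usually stated as follows.

**Conjecture.** Every complex representation of a finite group of exponent $n$ is realisable over $\mathbb Z[\zeta_n]$.

Invariant lattices always exist; the difficulty is to find a free one.

Cliff, Ritter and Weiss [7] proved the conjecture for soluble groups. Knapp and Schmid [20] reduced it to quasisimple groups, and settled the alternating and sporadic cases and some groups of Lie type. Riese [24] settled $\mathrm{SL}_2(q)$.

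Inverting $n$ does not remove the difficulty, since $\mathbb Z[\zeta_n,1/n]$ need not be a principal ideal domain. Over this ring the group ring is a product of endomorphism rings of projective modules (compare Szeto [28]), and the question is whether these are matrix rings.

We therefore turn to groups of Lie type. Let $\mathbf G$ be a simple, simply connected algebraic group in characteristic $p$, and $F$ a Steinberg endomorphism such that $G=\mathbf G^F$ is quasisimple. Let $S$ be a quotient of $G$ by a central subgroup, and $n$ the exponent of $S$.

**Theorem 1.1.** *Suppose that $p$ is odd, $G$ is not a Ree group, and $\mathbf G$ is not of type $A_m$ or $E_8$. Then every generic irreducible representation of $S$ is realisable over $\mathbb Z[\zeta_n]$.*

For large $q$ this covers almost all irreducible characters of $G$. In rank $l$ over $\mathbb F_q$ there are at least $q^l$ generic characters, out of $q^l+O(q^{l-1})$ [11].

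**Theorem 1.2.** *Suppose that $G$ is not one of ${}^2F_4(q)$, $E_7(q)$, $E_8(q)$, $\mathrm{Sp}_{2m}(2)$, $F_4(2)$. Then every representation of $S$ is realisable over $R=\mathbb Z[\zeta_n,1/n]$. Consequently*
$$RS\simeq\prod_{\chi\in\mathrm{Irr}(S)}M_{\chi(1)}(R).$$

Thus one set of matrices gives the irreducible representations in every characteristic not dividing $|S|$.

| Type of $G$ | Over $\mathbb Z[\zeta_n]$ | Over $\mathbb Z[\zeta_n,1/n]$ |
|---|---|---|
| $B_m$, $C_m$, $F_4$ | generic, $q$ odd | all, $q\ne2$ |
| $D_m$, ${}^2D_m$, ${}^3D_4$, $G_2$, $E_6$, ${}^2E_6$ | generic, $q$ odd | all |
| $E_7$ | generic, $q$ odd | generic, $q$ odd |
| $A_m$, ${}^2A_m$, ${}^2B_2$, ${}^2G_2$ | – | all |

*Table 1. The representations covered by the two theorems.*

Let $\mathcal X$ consist of the simple groups ${}^2F_4(q)'$, $E_7(q)$, $E_8(q)$ and $\mathrm{Sp}_{2m}(2)$ for $m\ge3$, together with
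$$L_3(4),\ U_4(3),\ U_6(2),\ \Omega_7(3),\ \Omega_8^+(2),\ G_2(3),\ G_2(4),\ F_4(2),\ {}^2E_6(2),\ \mathrm{Sz}(8).$$

**Corollary 1.3.** *Let $X$ be a finite group of exponent $n$. If no composition factor of $X$ lies in $\mathcal X$, then every primitive irreducible representation of $X$ is realisable over $\mathbb Z[\zeta_n,1/n]$. If no section of $X$ lies in $\mathcal X$, this holds for every representation.*

These results fall short of the full conjecture. The excluded cases mark the limits of our method, and we know no counterexample.

The proofs use a bilinear form which is invariant up to a duality involution [1, 23]. We compute its determinant by restricting to a unipotent subgroup, as Hoyer and Nebe [19] did for orthogonal representations. To compare conjugate primes we use the Bonnafé–Rouquier equivalence, in the way Farrell and Kessar [10] compare Galois conjugate blocks.

Section 2 collects the results we quote, and Section 3 studies the form. Theorem 1.1 is proved in Section 4, and the other two statements in Section 5.

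## 2 Background material

### 2.1 Lattices and Steinitz classes

Put $K=\mathbb Q(\zeta_n)$, $O=\mathbb Z[\zeta_n]$ and $R=O[1/n]$. Throughout, $V$ is an irreducible $KS$-module of dimension $d$ and character $\chi$.

Let $A$ be $O$ or $R$, and $L\subset V$ an $A$-lattice. Relative to a basis of $V$, the top exterior power of $L$ is a fractional ideal $\mathfrak a(L)$. Its class $[L]\in\mathrm{Pic}(A)$, written additively, is the *Steinitz class*. The lattice is free exactly when $[L]=0$, and $[\mathfrak bL]=[L]+d[\mathfrak b]$.

The ring $RS$ is a maximal order. If we choose an $RS$-lattice $L_\varphi$ for each $\varphi\in\mathrm{Irr}(S)$, then $RS=\prod\mathrm{End}_R(L_\varphi)$, and every $RS$-lattice is a direct sum of lattices $\mathfrak bL_\varphi$.

A fractional ideal is *stable* if it is fixed by $\mathrm{Gal}(K/\mathbb Q)$. Stable ideals are principal, because the product of the primes above a rational prime $r$ is generated by $r$ or by some $1-\zeta_{r^j}$.

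Let $\Delta\le K^\times$ consist of the generators of stable ideals of $O$. It contains $\mathbb Q^\times$ and the roots of unity. It also contains any element of which it contains a positive power.

**Definition 2.1.** For a space $W$ with a non-degenerate bilinear form, $\delta(W)$ is the class of the Gram determinant in $K^\times/\Delta K^{\times2}$.

**Lemma 2.2.** *Let $\beta$ be a non-degenerate bilinear form on $V$, and $L$ an $AS$-lattice such that $\mathfrak a(L)^2\det\beta$ is stable. If $d$ is odd or $\delta(V)=1$, then $V$ is realisable over $A$.*

*Proof.* We have $2[L]=0$, so for odd $d$ the lattice $\mathfrak a(L)L$ is free. If $\det\beta\in\Delta y^2$, then $\mathfrak a(L)y$ has a stable square. It is therefore stable, hence principal. ∎

### 2.2 Generic characters

Standard facts on $G$ are taken from [6, 9]. Until Section 5.3, $F$ is a Frobenius map with respect to $\mathbb F_q$.

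Let $B=TU$ be a Borel subgroup of $G$, with $T=\mathbf T^F$. A linear character $\psi$ of $U$ is *non-degenerate* if it is non-trivial on each simple root subgroup and trivial on the other root subgroups. The non-degenerate characters are permuted transitively by $\mathbf T_{\rm ad}^F$.

The Gelfand–Graev character $\mathrm{Ind}_U^G\psi$ is multiplicity-free, and its constituents are called *$\psi$-generic*. Each rational Lusztig series $\mathcal E(G,s)$ contains exactly one of them.

Diagonal automorphisms preserve each series. A Galois automorphism $\zeta\mapsto\zeta^k$ maps $\mathcal E(G,s)$ to $\mathcal E(G,s^k)$.

### 2.3 Dualising automorphisms

Fix an $F$-stable pinning. Let $c$ be the pinned automorphism acting on $\mathbf T$ by $t\mapsto w_0(t)^{-1}$. Let $t_-\in\mathbf T^F_{\rm ad}$ have value $-1$ on every simple root. The automorphisms $c$ and $\mathrm{ad}\,t_-$ commute and square to $1$. Their product $\iota$ is Prasad's duality involution [23].

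**Theorem 2.3** (Arote–Mishra [1, Theorems 1.3–1.5]).

(i) *If $\chi$ is $\psi$-generic, the pinning can be chosen so that $\psi\circ\iota=\bar\psi$ and $\chi\circ\iota=\bar\chi$.*

(ii) *In a reductive group with connected centre, or in a symplectic group, $\chi\circ\iota=\bar\chi$ if and only if the unipotent Jordan correspondent of $\chi$ has Frobenius eigenvalue $\pm1$. This always holds in classical types.*

We call $a=\iota\circ\mathrm{ad}\,t$, with $t\in\mathbf T^F_{\rm ad}$, *dualising* for $\chi$ if $\chi\circ a=\bar\chi$. For symplectic groups we always take $a=\iota=\mathrm{ad}\,t_-$.

**Corollary 2.4.** *Suppose $\mathbf G$ is not of type $E_7$ or $E_8$. Then $\chi$ has a dualising automorphism, unless it is one of the cuspidal unipotent characters*
$$G_2[\theta^{\pm1}],\quad F_4[\theta^{\pm1}],\quad F_4[\pm i],\quad E_6[\theta^{\pm1}],\quad {}^2E_6[\theta^{\pm1}].\tag{1}$$

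*Proof.* Take a regular embedding $G\le\tilde G$ and a character $\tilde\chi$ above $\chi$. Centralisers of non-central semisimple elements of the dual group have classical root systems. So the Frobenius eigenvalue is $\pm1$ unless $\chi$ is in (1).

Then $\tilde\chi\circ\iota$ is the dual of $\tilde\chi$. By Clifford's theorem, $\chi\circ\iota$ and $\bar\chi$ differ by a diagonal automorphism. ∎

A dualising automorphism gives a non-degenerate bilinear form $\beta$ on $V$, unique up to scalars, with
$$\beta(gv,a(g)v')=\beta(v,v').\tag{2}$$

### 2.4 Harish-Chandra series

Let $p$ be odd. The *special case* is $G=\mathrm{Sp}_{2m}(q)$ with $m$ odd and $q\equiv3\bmod4$.

In the special case, $P$ is the standard parabolic subgroup with Levi factor $\mathrm{GL}_1(q)^{m-1}\times H$, where $H=\mathrm{Sp}_2(q)$. Otherwise $P=B$. We write $U_P$ for the unipotent radical of $P$.

The odd-degree characters of $H$ are $1$, $\mathrm{St}$, and two cuspidal characters $\xi,\bar\xi$ of degree $(q-1)/2$. The others are the real characters of degrees $q\pm1$, and two Weil characters of degree $(q+1)/2$.

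We use the following notation in two situations.

(a) $Y=V^U$, $T_0=T$, $N_0=N_G(\mathbf T)$, and $e$ is the averaging idempotent of $U$.

(b) In the special case, $Y=\mathrm{Hom}_H(\xi,V^{U_P})$, or the same with $\bar\xi$. Here $T_0\le N_0$ are the diagonal and monomial subgroups of $\mathrm{Sp}_{2m-2}(q)$, and $e$ is the averaging idempotent of $U_P$.

For $x\in N_0$, the element $\mathcal T_x=exe$ acts on $Y$. Let $Y^\lambda$ denote the weight spaces of $T_0$.

**Proposition 2.5** (Howlett–Lehrer [18]; [6, Chapter 10]).

(i) *$\mathcal T_x\mathcal T_y=\mathcal T_{xy}$ when lengths add in $N_0/T_0$. If $x$ represents a simple reflection, the eigenvalues of $\mathcal T_x^2$ are roots of unity times powers of $p$.*

(ii) *The weights of $Y$ form one orbit. The $\mathcal T_x$ with $x$ fixing $\lambda$ act absolutely irreducibly on $Y^\lambda$.*

(iii) *The stabiliser of $\lambda$ in $N_0/T_0$ is $W'\rtimes C$, with $W'$ a Weyl group. On $Y^\lambda$, suitable multiples $T_s$ of the operators attached to the simple reflections of $W'$ satisfy the Iwahori–Hecke relations. In particular $(T_s-q_s)(T_s+1)=0$, where $q_s>1$ is a power of $q$. If $x$ represents an element of $C$, then $\mathcal T_x$ permutes the $T_s$ by conjugation, and $\mathcal T_{x^{-1}}\mathcal T_x$ is scalar.*

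The $T_s$ are defined over $K$, since $q_s\ne1$ allows the multiplier to be read off from the quadratic relation.

**Lemma 2.6.** *Suppose $\chi$ is generic, or $\mathbf G$ is not of type $E_7$ or $E_8$. Under the $T_s$, the space $Y^\lambda$ is a sum of pairwise non-isomorphic absolutely irreducible modules, each definable over $\mathbb Q$.*

*Proof.* In (a), the $T_s$ generate $\mathrm{End}_{\tilde G}(\mathrm{Ind}_{\tilde B}^{\tilde G}\tilde\lambda)$ for an extension $\tilde\lambda$ of $\lambda$. The multiplicities in question are thus multiplicities of $\chi$ in restrictions of irreducible characters of $\tilde G$. These are at most $1$ by Lusztig [21].

In (b), the stabiliser is a product of Weyl groups of types $A$ and $B$. Transpositions have parameter $q$. A sign change has parameter $q$ or $q^2$, according as that coordinate of $\lambda$ is trivial or quadratic. So $C=1$ and $Y^\lambda$ is irreducible.

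Outside types $E_7$ and $E_8$ these Hecke algebras split over $\mathbb Q$ [14, §9.3]. In type $G_2$ this uses that the product of the two parameters is $q^2$ or $q^4$. For generic $\chi$ we have $\dim Y^\lambda\le1$, by uniqueness of Whittaker models. ∎

## 3 Twisted invariant forms

### 3.1 Constructing a self-dual lattice

An $RS$-lattice is *monomial* if it is a sum of lattices induced from free modules of rank one. By Mackey's formula, $\mathrm{Hom}_{RS}(M,M')$ is free when $M$ and $M'$ are monomial.

**Lemma 3.1.** *For each $RS$-lattice $L$ there is a unique homomorphism $c_L:\mathbb Z\mathrm{Irr}(S)\to\mathrm{Pic}(R)$ taking the character of any monomial lattice $M$ to $[\mathrm{Hom}_{RS}(M,L)]$.*

*Proof.* By Brauer's induction theorem, it suffices to show that monomial lattices $M,M'$ with the same character are isomorphic.

Write $M=\bigoplus L_\varphi\otimes M_\varphi$, and similarly for $M'$. Applying $\mathrm{Hom}(M'',-)$, with $M''$ monomial of character $\mu$, gives
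$$\sum_\varphi\langle\mu,\varphi\rangle\bigl([M_\varphi]-[M'_\varphi]\bigr)=0.$$
The characters $\mu$ span $\mathbb Z\mathrm{Irr}(S)$, so $M_\varphi\simeq M'_\varphi$ for all $\varphi$. ∎

In particular $c_L(\mathrm{reg})=[L]$, where $\mathrm{reg}$ is the regular character.

For $a\in\mathrm{Aut}(S)$, let $L^\dagger$ be the dual lattice twisted by $a$, and put $\varphi^\dagger=\bar\varphi\circ a$. This operation preserves monomial lattices, and $\mathrm{Hom}(M^\dagger,L^\dagger)$ is dual to $\mathrm{Hom}(M,L)$. Hence
$$c_{L^\dagger}(\varphi^\dagger)=-c_L(\varphi).\tag{3}$$

**Proposition 3.2.** *If $\chi^\dagger=\chi$, then $V$ contains an $RS$-lattice $L\simeq L^\dagger$. Moreover $2c_L(\varphi)=0$ whenever $\varphi^\dagger=\varphi$.*

*Proof.* Since $c_{\mathfrak bL}(\chi)=c_L(\chi)+[\mathfrak b]$, there is exactly one isomorphism class of lattices in $V$ with $c_L(\chi)=0$. By (3) this class is fixed by $\dagger$, and the second claim follows from (3) as well. ∎

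### 3.2 Passing to a unipotent radical

**Lemma 3.3.** *Let $W$ be a module for an $a$-stable subgroup $S_1\le S$, with a non-degenerate form satisfying (2). Let $A\le S_1$ be $a$-stable of odd order, and normalised by a $2$-subgroup $Q\le S_1$ with $C_A(Q)=1$. Then*
$$\dim W\equiv\dim W^A\bmod2,\qquad\delta(W)=\delta(W^A).$$

*Proof.* By the Glauberman correspondence, $Q$ fixes no non-trivial irreducible character of $A$. So the orbits of $N=N_{S_1}(A)$ on these characters have even length. This gives the congruence.

For each orbit, choose a basis of one isotypic component, and move it to the others by elements of $N$. The form pairs each component with exactly one component, and pairs $W^A$ with itself. The Gram matrix is therefore block monomial.

By (2), blocks whose rows belong to the same orbit have equal determinants up to roots of unity. Indeed, two transported bases of one component differ by an element of its finite stabiliser. Thus each orbit contributes a square times a root of unity. ∎

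**Lemma 3.4.** *Let $p$ be odd and $a$ dualising for $\chi$. Then $d\equiv\dim V^{U_P}\bmod2$ and $\delta(V)=\delta(V^{U_P})$.*

*Proof.* Suppose first that $G$ is not symplectic, or that $q\equiv1\bmod4$. We claim that $\alpha(T)$ has even order for every root $\alpha$.

We may take $\alpha$ simple or, in type ${}^2A_{2k}$, the sum of the two middle simple roots. On a suitable coroot subgroup of $T$, the root $\alpha$ is then an odd power map or a norm map. The only exception is a long root in type $C_m$, $m\ge1$. Its image is the group of squares, which has even order when $q\equiv1\bmod4$.

So the Sylow $2$-subgroup of $T$ has trivial centraliser in $U$, and Lemma 3.3 applies.

Now let $G=\mathrm{Sp}_{2m}(q)$ with $q\equiv3\bmod4$. Let $P_1\ge P$ have Levi factor $\mathrm{GL}_2(q)^{\lfloor m/2\rfloor}$, times $H$ if $m$ is odd. Let $Q$ be a Sylow $2$-subgroup of the product of the $\mathrm{GL}_2(q)$.

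The radical of $P_1$ is filtered by modules of two kinds.

- Tensor products of natural modules of distinct factors. On each of these, a central involution of some $\mathrm{GL}_2(q)$ acts as $-1$.
- Symmetric squares for the factors $\mathrm{GL}_2(q)$. A generator $\epsilon$ of the Sylow $2$-subgroup of $\mathbb F_{q^2}^\times$ acts here with eigenvalues $\epsilon^2,-1,\epsilon^{-2}$, none equal to $1$.

Hence Lemma 3.3 applies to this radical. We then apply it again in the Levi factor, to the product of the upper unitriangular subgroups of the $\mathrm{GL}_2(q)$. ∎

### 3.3 Computing the determinant

In this subsection $p$ is odd, $a$ is dualising for $\chi$, and the hypothesis of Lemma 2.6 holds.

The form $\beta$ induces a non-degenerate form on $Y$. In situation (b), we first scale the form on $\xi$ to have square determinant, which is possible since $\xi(1)$ is odd. Let $x_0\in N_0$ represent the longest element.

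**Lemma 3.5.** *There is $y\in K^\times$ such that $\delta(Y')=y^{\dim Y'}$ for every $\mathcal T_{x_0}$-stable sum $Y'$ of weight spaces of $Y$.*

*Proof.* By Proposition 2.5(i), the determinant of $\mathcal T_{x_0}^2$ on each weight space lies in $\Delta$. Hence so does the determinant of $\mathcal T_{x_0}$ on $Y'$. We may thus replace $\beta$ by
$$\gamma(v,v')=\beta(v,\mathcal T_{x_0}v').$$

The braid relations give $\mathcal T_{x_0xx_0^{-1}}\mathcal T_{x_0}=\mathcal T_{x_0}\mathcal T_x$. By (2), the $\gamma$-adjoint of $\mathcal T_x$ is therefore $\mathcal T_{x'}$, where
$$x'=x_0^{-1}a(x)^{-1}x_0\in x^{-1}T_0.$$
For $x\in T_0$ we have $x'=x$, so distinct weight spaces are orthogonal.

If $x$ represents a simple reflection, then $\mathcal T_x$ maps one weight space to another. It multiplies the Gram determinant by $\det(\mathcal T_{x'}\mathcal T_x)\in\Delta$. So $\delta(Y^\lambda)$ is independent of $\lambda$.

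On $Y^\lambda$, the adjoint of $T_s$ is a scalar multiple of $T_s$ with the same eigenvalues. These lie in $\{q_s,-1\}$ and $q_s>1$, so $T_s$ is self-adjoint.

An irreducible Hecke character has equal values on $T_w$ and $T_{w^{-1}}$ [14, §8.2]. Hence the non-isomorphic summands $E_i$ of Lemma 2.6 are mutually orthogonal.

The operators $\mathcal T_x$ belonging to $C$ permute the $E_i$ transitively. For these, $\mathcal T_{x'}\mathcal T_x$ is a scalar whose determinant lies in $\Delta$, so the scalar itself lies in $\Delta$. Thus $\delta(E_i)$ is independent of $i$.

Finally, a form on $E_1$ making the $T_s$ self-adjoint is unique up to scalars. As $E_1$ is definable over $\mathbb Q$, the form $\gamma$ on $E_1$ is $y$ times a rational form, for some $y$. So $\delta(E_1)=y^{\dim E_1}$. ∎

**Lemma 3.6.** *In the special case, let $\rho$ be an irreducible constituent of $V|_H$ of even degree, with a form satisfying (2). Then $\delta(\rho)=1$.*

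*Proof.* Since the degree is even, $\delta(\rho)$ does not depend on the scaling of the form.

A Weil representation of degree $(q+1)/2$ acts unitarily on the even functions on $\mathbb F_q$, and $a$ conjugates its matrices. So the rational form $\sum_uf(u)f'(u)$ satisfies (2).

Otherwise $\rho$ is real, and has an invariant symmetric or alternating form $\beta_1$. This form pairs the non-trivial eigenspaces of $U\cap H$ with their distinct conjugates. The fixed space is zero, or consists of two distinct weight lines paired with each other. So $\det\beta_1$ is a square up to sign.

The form satisfying (2) is $\beta_1(v,Zv')$, where $Z$ intertwines $\rho$ and $\rho\circ a$. The group $\rho(H)\rtimes\langle a\rangle$ has exponent dividing $2n$, so $\kappa Z$ is an involution for some $\kappa\in K(\zeta_{2n})$.

As $\kappa^2\in K$, we have $\kappa\in K\cup K\zeta_{2n}$. Hence $Z$ can be scaled over $K$ to have finite order, and then $\det Z\in\Delta$. ∎

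**Proposition 3.7.** *If $d$ is even, then $\delta(V)=1$.*

*Proof.* If $P=B$, combine Lemmas 3.4 and 3.5.

In the special case, $V^{U_P}$ is the orthogonal sum of its $H$-isotypic components $\rho\otimes Y_\rho$. By Lemma 3.6, those with $\rho(1)$ even contribute nothing to $\delta$.

For $\rho=1$ or $\mathrm{St}$, the form on $\rho$ is rational up to a scalar and $\rho(1)$ is odd. So we may replace $\rho$ by its line of $(B\cap H)$-fixed vectors. These two components then give $Y'=V^{U(T\cap H)}$, and
$$\delta(V)=\delta(Y')\,\delta(Y_\xi)\,\delta(Y_{\bar\xi}),\qquad d\equiv\dim Y'+\dim Y_\xi+\dim Y_{\bar\xi}\bmod2.$$

The three spaces belong to different Harish-Chandra series, so at most one is non-zero. Its dimension is even, and Lemma 3.5 applies to it. ∎

## 4 Generic representations

### 4.1 General strategy

Assume the hypotheses of Theorem 1.1, and let $\chi$ be $\psi$-generic. Take $a=\iota$ as in Theorem 2.3(i).

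Let $w$ span the $\psi$-eigenspace of $U$ on $V$. The form pairs this line with itself, so we may assume $\beta(w,w)=1$. We proceed as follows.

(i) Take the lattice $L_0=OS\cdot w$.

(ii) Show that its Gram determinant has the same valuation at all primes above a given $r\ne p$.

(iii) Modify it at the primes above $p$ so that the same holds there.

(iv) Apply Proposition 3.7 and Lemma 2.2.

### 4.2 Primes not dividing $p$

**Lemma 4.1.** *Let $s$ be a semisimple element of the dual group $\mathbf G^*$, and $\mathbf M^*$ the smallest Levi subgroup containing $C_{\mathbf G^*}(s)$. The order of $s$ modulo $Z(\mathbf M^*)$ is $1,2,3,4$ or $6$.*

*Proof.* The image of $s$ in each simple adjoint factor of $\mathbf M^*$ is quasi-isolated. We use Bonnafé's classification [2].

At most one factor is not of type $A$. There the order divides $4$ if the factor is classical, and lies in the stated list in any case, since $E_8$ is excluded.

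In a factor of type $A$, an image of order $o$ has $o$ eigenspaces. By minimality of $\mathbf M^*$, the component group of $C_{\mathbf G^*}(s)$ permutes them cyclically and transitively. Hence $o$ divides the exponent of $Z(\mathbf G)$.

This exponent divides $4$ in types $B,C,D$, and divides $2$ in types $G_2,F_4,E_7$. In type $E_6$ it divides $3$, and no Levi subgroup has both a factor of type $A$ and a factor of another type. The claim follows. ∎

**Proposition 4.2.** *Let $r\ne p$ be a prime. The valuation of $\mathfrak a(L_0)^2\det\beta$ is the same at all primes $\mathfrak r$ above $r$.*

*Proof.* Let $\Lambda$ be a sufficiently large complete discrete valuation ring over $O_{\mathfrak r}$. Put $L_{\min}=\Lambda S\cdot w$, and let $L_{\max}$ be its dual under $\beta$.

The idempotent $e_\psi$ of $U$ is defined over $\Lambda$, and
$$L_{\max}=\{v: e_\psi gv\in\Lambda w\text{ for all }g\in S\}.$$
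Call a simple module *generic* if $e_\psi$ does not kill it. Up to scaling, $L_{\min}$ is the only lattice all of whose simple quotients are generic. Also, $L_{\max}$ is its largest overlattice for which the quotient has no generic composition factor.

Let $D(\chi,\psi)$ be the $\Lambda$-length of $L_{\max}/L_{\min}$. It equals the valuation in question, multiplied by the ramification index of $\Lambda$ over $O_{\mathfrak r}$. We must show that
$$D(\chi^\sigma,\psi^\sigma)=D(\chi,\psi)$$
for every automorphism $\sigma:\zeta\mapsto\zeta^k$ of a large cyclotomic field.

This is clear for the inertia group at $r$. It also holds for complex conjugation, because $\iota$ carries $(\chi,\psi)$ to $(\bar\chi,\bar\psi)$.

Let $\chi\in\mathcal E(G,st)$, where $s$ and $t$ are the $r'$-part and $r$-part of the label. Let $\mathbf M^*$ be as in Lemma 4.1, and $o$ the order of $s$ modulo its centre. That lemma gives $k\equiv\pm1\bmod o$.

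By the two cases already treated, we may assume that $\sigma$ fixes the roots of unity of $r$-power order and that $k\equiv1\bmod o$. Then $t^k=t$ and $s^k=sz$, with $z\in Z(\mathbf M^*)^F$.

Let $M$ be the corresponding Levi subgroup of $G$, and $\hat z$ its linear character attached to $z$. Both $s$ and $s^k$ have centraliser inside $\mathbf M^*$.

Under this condition, the theorem of Bonnafé and Rouquier [3, Théorème B′] gives a Morita equivalence between the sums of blocks of $\Lambda M$ and $\Lambda G$ labelled by $s$. It induces $\varepsilon_G\varepsilon_MR_M^G$ on characters. The same holds for $s^k$.

Combining these with tensoring by $\hat z$, we obtain an equivalence $\Phi$ from the blocks of $\Lambda G$ labelled by $s$ to those labelled by $s^k$.

The character $\hat z$ is trivial on unipotent elements. By the character formula for $R_M^G$, the equivalence $\Phi$ preserves the values of ordinary characters on $U$, hence also those of Brauer characters. So it preserves the dimension of a simple module and the property of being generic.

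It follows that $\Phi\chi$ is $\psi$-generic and $D(\Phi\chi,\psi)=D(\chi,\psi)$.

Both $\Phi\chi$ and $\chi^\sigma$ lie in $\mathcal E(G,s^kt)$. A diagonal automorphism carrying $\psi^\sigma$ to $\psi$ must carry $\chi^\sigma$ to the unique $\psi$-generic member of this series, which is $\Phi\chi$. Hence $D(\chi^\sigma,\psi^\sigma)=D(\Phi\chi,\psi)$. ∎

### 4.3 Primes dividing $p$

Let $\tau\in\mathrm{Gal}(K/\mathbb Q)$ invert the roots of unity of $p$-power order and fix those of order prime to $p$. It fixes every prime $\mathfrak p$ above $p$, and acts trivially on the residue field.

Let $\zeta\in K$ be a root of unity of maximal $p$-power order, and put $\pi=\zeta-\zeta^{-1}$. This is a uniformiser at every $\mathfrak p$, and $\pi^\tau=-\pi$.

Let $x_0\in G$ represent $w_0$, and put $b=\mathrm{ad}\,x_0\circ c$. This automorphism inverts $\mathbf T$. So it is an involution, and it interchanges $U$ with the opposite subgroup $U^-$.

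**Lemma 4.3.** *There are $j\in\{0,1\}$ and a $\tau$-hermitian form $h$ on $V$, with $h(gv,b(g)v')=h(v,v')$, such that*
$$v_{\mathfrak p}(\det h)=v_{\mathfrak p}(\det\beta)+jd\qquad\text{for all }\mathfrak p\mid p.$$

*Proof.* The characters $\chi^\tau$ and $\chi\circ\mathrm{ad}\,t_-$ are $\bar\psi$-generic and lie in the same series, so they are equal. Hence there is a $\tau$-semilinear bijection $J$ of $V$ inducing $\mathrm{ad}\,t_-$ on $S$.

It preserves the line $Kw$, and we scale it so that $Jw=w$. The scalar $J^2$ is then $1$. Therefore $\det J\cdot(\det J)^\tau=1$, and $v_{\mathfrak p}(\det J)=0$.

The form $h_1(v,v')=\beta(v,Jv')$ satisfies (2) with $c$ in place of $a$. Such a form is unique up to scalars. Since $c^2=1$ and $h_1(w,w)=1$, it is hermitian.

Put $h_2(v,v')=h_1(v,x_0^{-1}v')$. This satisfies (2) with $b$ in place of $a$. It is $\varepsilon$-hermitian, where $\varepsilon$ is the scalar by which the central element $c(x_0)x_0$ acts.

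Now $\varepsilon$ is fixed by $\tau$ and $\varepsilon\varepsilon^\tau=1$, so $\varepsilon=(-1)^j$ with $j\in\{0,1\}$. Take $h=\pi^jh_2$. ∎

**Proposition 4.4.** *For each $\mathfrak p\mid p$ there is an $O_{\mathfrak p}S$-lattice on which $h$ is unimodular.*

*Proof.* Let $L$ be maximal among the $S$-lattices on which $h$ is integral, and suppose it is smaller than its dual $L^\#$. Choose $L<L'\le L^\#$ with $E=L'/L$ simple.

The form $\pi h$ induces a bilinear form $f$ on $E$, satisfying $f(gv,b(g)v')=f(v,v')$. It is alternating, because $\pi^\tau=-\pi$ and $p$ is odd.

The module $E$ is absolutely simple in the defining characteristic. So $E^U$ is a line and $E=E^U\oplus[U^-,E]$ [4, Chapter 6].

As $b(U)=U^-$, the line $E^U$ is orthogonal to $[U^-,E]$. It is also isotropic, so it lies in the radical of $f$. By simplicity $f=0$. Then $h$ is integral on $L'$, a contradiction. ∎

### 4.4 Proof of Theorem 1.1

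Let $L$ be the $OS$-lattice which agrees with $L_0$ away from $p$, and with the lattices of Proposition 4.4 above $p$.

By Lemma 4.3, the ideal $\mathfrak a(L)^2\det\beta$ has valuation $-jd$ at every $\mathfrak p\mid p$. Together with Proposition 4.2, this shows that it is stable. Proposition 3.7 and Lemma 2.2 complete the proof. ∎

## 5 Arbitrary representations

In Sections 5.1–5.3 we prove Theorem 1.2. By Section 2.1, it is enough to realise each irreducible $V$ over $R$.

### 5.1 Dualisable characters in odd characteristic

Suppose $p$ is odd and $\chi$ has a dualising automorphism. By Proposition 3.2, a multiple of $\beta$ is unimodular on some $RS$-lattice. So $V$ is realisable over $R$, by Proposition 3.7 and Lemma 2.2.

### 5.2 Dualisable characters in characteristic 2

Suppose $p=2$ and $\chi$ has a dualising automorphism. Take $L$ as in Proposition 3.2. By Lemma 2.2 we may assume $d$ is even, and we show that $[L]=0$.

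Let $\Gamma$ be the sum of $\mathrm{Ind}_U^S\psi$ over all non-degenerate $\psi$. Let
$$\mathrm D=\sum_I(-1)^{|I|}R_I\,{}^*\!R_I$$
be Alvis–Curtis duality, where $I$ runs over the sets of $F$-orbits of simple roots.

**Lemma 5.1.** *We have $\mathrm{reg}\equiv\mathrm D\Gamma\bmod2\,\mathbb Z\mathrm{Irr}(S)$.*

*Proof.* The non-linear irreducible characters of the $2$-group $U$ have even degree. So $\mathrm{reg}\equiv\sum\mathrm{Ind}_U^S\psi$, summed over all linear characters $\psi$ of $U$.

As $\mathrm{Sp}_{2m}(2)$, $F_4(2)$ and the imperfect group $G_2(2)$ are excluded, each such $\psi$ is trivial on the non-simple root subgroups [17]. It is therefore inflated from a non-degenerate character for a unique standard Levi subgroup. Let $\Gamma_I$ be the analogue of $\Gamma$ for that subgroup. Then $\mathrm{reg}\equiv\sum_IR_I\Gamma_I$.

Harish-Chandra restriction takes Gelfand–Graev characters to Gelfand–Graev characters [8, 25]. Since $\Gamma$ is invariant under $\mathbf T_{\rm ad}^F$, we get ${}^*\!R_I\Gamma=m_I\Gamma_I$, where $m_I$ is the ratio of the numbers of non-degenerate characters. This is a product of numbers $q^i-1$, hence odd. ∎

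Both $\mathrm{reg}$ and $\mathrm D\Gamma$ are fixed by $\dagger$, and so is half their difference. Proposition 3.2 gives
$$[L]=c_L(\mathrm{reg})=c_L(\mathrm D\Gamma).$$

The functors $R_I{}^*\!R_I$ are self-adjoint and preserve monomial lattices. Hence
$$[L]=\sum_I(-1)^{|I|}c_{R_I{}^*\!R_IL}(\Gamma).$$

Cabanes and Rickard [5] proved that these functors form a complex which induces a derived self-equivalence, over any commutative ring in which $p$ is invertible.

The image of $L$ under this equivalence has endomorphism ring $R$. As $RS$ is hereditary, that image is the sum of its shifted homology modules. So it is a single shifted lattice $L'$, affording $\pm\mathrm D\chi$. Therefore
$$[L]=\pm c_{L'}(\Gamma)=\pm\sum_{\psi\text{ non-degenerate}}[\mathrm{Hom}_U(\psi,L')].$$

If some term were non-zero, $\pm\mathrm D\chi$ would be generic. Then $\chi$ would be a semisimple character, of degree prime to $p$ [6, §8.4]. Since $d$ is even, we conclude that $[L]=0$.

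### 5.3 The remaining characters

The characters in (1) have Schur index $1$ and character field $\mathbb Q(\zeta_3)$ or $\mathbb Q(i)$ [12, 13]. Both fields have class number $1$, so these characters are realisable over $O$.

The same holds for the non-real characters of ${}^2B_2(q)$ and ${}^2G_2(q)$ [16, 27, 29]. For their real characters, take $L$ from Proposition 3.2 with $a=1$. By Lemma 2.2 we need only consider even $d$.

In ${}^2B_2(q)$ this leaves the Steinberg character, which is realisable over $\mathbb Z$.

In ${}^2G_2(q)$ the group $U$ has odd order. Its non-trivial isotypic components in $L$ therefore fall into dual pairs. So $[L]=[L^U]$ and $\dim V^U$ is even. As the group has rank one, either $V^U=0$ or $V$ is induced from a linear character of $B$. In both cases $V$ is realisable.

By Corollary 2.4, all characters have now been treated, and Theorem 1.2 follows. ∎

### 5.4 Primitive linear groups

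We prove Corollary 1.3 by a tensor decomposition of the kind used in [7, 20]. Groups of odd order are covered by [7], so we fix an even $n$. We argue by induction on $\dim V$, for all groups of exponent dividing $n$.

Let $V$ be a faithful primitive $KX$-module of dimension greater than $1$. The generalised Fitting subgroup $N=F^*(X)$ acts homogeneously and is not scalar. So $V=V_1\otimes V_2$, where $N$ acts absolutely irreducibly on $V_1$ and $\dim V_1>1$.

The module $V_1$ is a tensor product of irreducible modules for the Fitting subgroup and the components of $X$. The first of these is monomial.

By the classification of finite simple groups and their Schur multipliers [15], each component is covered by Theorem 1.2 or has alternating or sporadic simple quotient. The latter are covered by [20]. Hence $V_1$ contains a free $RN$-lattice $L_1$.

Each $g\in X$ acts as $g_1\otimes g_2$. The module $V_1$ extends to $\langle N,g\rangle$, and Brauer's theorem realises the extension over $K$. So we may choose $g_1^n=1$, and then $g_2^n=1$.

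Let $X_2$ be generated by these $g_2$ and the scalars $\mu_n$. A product of such elements differs from a chosen $g_2$ by a scalar. Taking determinants shows that this scalar is a root of unity, so it lies in $\mu_n$.

Thus $X_2$ is finite of exponent dividing $n$, and $X_2/\mu_n$ is a quotient of $X/N$. It acts primitively on $V_2$, so by induction it preserves a free $R$-lattice $L_2$.

Finally, $g_1L_1$ is an $N$-lattice, so $g_1L_1=\mathfrak bL_1$ for some ideal $\mathfrak b$. Since $\det g_1$ is a unit, $\mathfrak b=R$. Hence $L_1\otimes L_2$ is a free $RX$-lattice.

The second assertion follows, since every irreducible representation is induced from a primitive representation of a subgroup. ∎

**Remark.** In Theorem 1.1, the types $A_m$ and $E_8$ are excluded only because of Lemma 4.1. Genericity provides the line $Kw$, which fixes the scale of the form at all primes simultaneously. In types $E_7$ and $E_8$, Theorem 1.2 meets a different obstacle: the non-real Frobenius eigenvalues [22] give characters which have no dualising automorphism and whose character fields have unbounded degree.
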